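# Modular Links: Degrees and Volumes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closed geodesics of a real quadratic field form a link in the unit tangent bundle of the modular surface. Computations of Brandts, Pinsky and Silberman predict that the volume of its complement grows linearly with its length. We prove that volume and length are comparable for all fields outside a lacunary sequence, which is empty if there are no Siegel zeros, and that at most a logarithm is lost for any field. To do so, we view a link as a permutation realized by a circle map of degree two. We bound the volume from below by the cyclic descent number of the inverse permutation, and estimate this number by counting close pairs of quadratic forms.

## 1. Introduction

Let $\Gamma=\mathrm{PSL}_2(\mathbb Z)$, and let $Y=\Gamma\backslash \mathrm{PSL}_2(\mathbb R)$ be the unit tangent bundle of the modular surface. A *modular link* is a nonempty finite union $\Lambda$ of closed orbits of the geodesic flow on $Y$. Its complement is hyperbolic (see [FH] and [BrPS]). Write $\operatorname{vol}(\Lambda)$ for the volume of $Y\setminus\Lambda$ and $\ell(\Lambda)$ for the total length of $\Lambda$. Bergeron, Pinsky and Silberman [BePS] proved that
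$$\operatorname{vol}(\Lambda)\ll\ell(\Lambda).\tag{1.1}$$
They also exhibited arbitrarily long orbits with bounded volume, so (1.1) has no general converse.

This paper concerns the links that come from arithmetic. Let $D>1$ be a fundamental discriminant with quadratic character $\chi$. Each narrow ideal class of $\mathbb Q(\sqrt D)$ determines a closed orbit, and together these orbits form a link $\Lambda_D$. The class number formula gives
$$\ell(\Lambda_D)=2\sqrt D\,L(1,\chi).\tag{1.2}$$
Brandts, Pinsky and Silberman [BrPS] found numerically that the volume of the link of a class group grows linearly with its length. We establish this order of growth, up to the possible effect of a Siegel zero. Let $\beta_D$ be the largest real zero of $L(s,\chi)$, and put
$$\eta_D=\max\Big\{1,\ \frac1{(1-\beta_D)\log D}\Big\}.$$

**Theorem 1.1.** *For every fundamental discriminant $D>1$,*
$$\frac{\ell(\Lambda_D)}{1+\log\eta_D}\ \ll\ \operatorname{vol}(\Lambda_D)\ \ll\ \ell(\Lambda_D),$$
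*with absolute implied constants.*

By Landau's theorem there is a constant $\eta_0\ge2$ such that any two discriminants $D<D'$ with $\eta_D,\eta_{D'}>\eta_0$ satisfy $D'>D^2$. By Siegel's theorem, $\eta_D=D^{o(1)}$ and $\ell(\Lambda_D)=D^{1/2+o(1)}$. (See [MV, Chapter 11] for both.) Hence:

**Corollary 1.2.** *We have $\operatorname{vol}(\Lambda_D)\asymp\sqrt D\,L(1,\chi)$ for all $D$ outside a set with $O(\log\log x)$ elements up to $x$. This set is empty under the generalized Riemann hypothesis. For every $D$ we have $\operatorname{vol}(\Lambda_D)\gg\ell(\Lambda_D)/\log D$.*

The closest earlier lower bounds are those of Rodríguez-Migueles [R] and of Hui, Ibarra and Rodríguez-Migueles [HIR]. The latter applies to every modular link and is linear in the number of distinct exponents in its code words. For $\Lambda_D$ this number is $O(D^{1/4})$, about the square root of the true volume. The bound of Cremaschi, Krifka, Martínez-Granado and Vargas Pallete [CKMV] concerns generic geodesics on closed surfaces.

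We state our bounds in the language used by Zakeri [Z], following Petersen and Zakeri [PZ]: a permutation $\nu$ can be studied by realizing it on periodic points of a covering map of the circle. The invariant suited to this viewpoint is the *degree*, or cyclic descent number,
$$\deg(\nu)=\#\{i\bmod n:\ \nu(i)>\nu(i+1)\}.$$
A modular link determines a permutation $\nu_\Lambda$ realized by the doubling map, so $\deg(\nu_\Lambda)\le2$. The inverse permutation can have large degree, and that degree controls the volume. In §3 we prove

**Theorem 1.3.** *For every modular link $\Lambda$,*
$$\operatorname{vol}(\Lambda)\ge\frac{v_3}{12}\big(\deg(\nu_\Lambda^{-1})-1\big),$$
*where $v_3$ is the volume of the regular ideal tetrahedron.*

The proof constructs a bounded $3$-cocycle by counting configurations, in the spirit of Brooks [B], and uses Gromov's duality with simplicial volume [Gr]. The configurations have the shape of hinge tetrahedra, which govern the volume of punctured torus bundles in the work of Guéritaud and Futer [Gu].

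In §5 we follow the arcs between consecutive periodic points under the circle map and obtain

**Theorem 1.4.** *For every fundamental discriminant $D>1$,*
$$\deg(\nu_{\Lambda_D}^{-1})\gg\frac{\ell(\Lambda_D)}{1+\log\eta_D}.$$

The arithmetic input, proved in §4, is a form of Linnik's basic lemma without the usual loss of $D^\varepsilon$. The right side in Theorem 1.4 tends to infinity and every volume is positive, so Theorem 1.1 follows from (1.1) and Theorems 1.3 and 1.4.

The constant in our lower bound is not effective. Two problems remain open: to remove the factor $1+\log\eta_D$, and to show that $\operatorname{vol}(\Lambda_D)/\ell(\Lambda_D)$ has a limit, as the data in [BrPS] suggest.

## 2. Preliminaries

### 2.1. The permutation of a link

Write $(x,y)$ for the oriented geodesic of the upper half-plane that runs from $y$ to $x$. These geodesics form the open annulus
$$\mathcal A=\{(x,y)\in\mathbb{RP}^1\times\mathbb{RP}^1:\ x\ne y\}.$$
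The lifts of a modular link $\Lambda$ form a closed, discrete, $\Gamma$-invariant set $X\subset\mathcal A$. Its points have irrational coordinates. Distinct points of $X$ have distinct $x$-coordinates and distinct $y$-coordinates.

Finitely many points of $X$ satisfy $y<0<x$, that is, cross the Farey edge from $0$ to $\infty$ rightward. List them as $g_i=(x_i,y_i)$, with $x_1<\dots<x_n$. Passing to the next Farey edge gives the map
$$T(x,y)=\begin{cases}\big(\frac{x}{1-x},\frac{y}{1-y}\big)&\text{if }x<1,\\[2pt] (x-1,\ y-1)&\text{if }x>1.\end{cases}$$
Both branches belong to $\Gamma$, and $T$ permutes the $g_i$. Define $\nu=\nu_\Lambda$ by $T(g_i)=g_{\nu(i)}$.

In the first coordinate, $T$ is a double covering of the circle $[0,\infty]/(0\sim\infty)$, conjugate to the doubling map. Thus $\nu$ is realized by periodic points in the sense of [Z]. It is the Lorenz permutation of $\Lambda$ (see [Gh]).

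### 2.2. Runs vs. degree

Call $g_i$ *high* if $y_i>-1$ and *low* if $y_i<-1$. The list $g_1,\dots,g_n$ splits into maximal *runs* of points of the same type. Let $r$ be the number of runs.

**Lemma 2.1.**

(i) $r=2\deg(\nu^{-1})$.

(ii) *Distinct ordered pairs $(g_i,g_j)$, each made of points of different types, are inequivalent under $\Gamma$.*

*Proof.* The high points are the images of the points with $x<1$, and both branches of $T$ increase in $x$. So $\nu^{-1}$ has a descent at $i<n$ exactly when $g_i$ is low and $g_{i+1}$ is high. The point $g_1$ is low, since otherwise its preimage would precede it. Similarly $g_n$ is high. Hence there is no descent at $n$, and there are $r/2$ descents in all.

Two geodesics of different types enter the triangle $(-1,0,\infty)$ through different sides. So the edge from $0$ to $\infty$ is the first Farey edge that they cross together. An element of $\Gamma$ taking one such pair to another preserves this edge and its two sides, and is therefore the identity. $\square$

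### 2.3. Quadratic forms

For $\Lambda=\Lambda_D$, the points of $X$ correspond to the integral forms $q=(a,b,c)$ with $b^2-4ac=D$, by
$$x=\frac{-b+\sqrt D}{2a},\qquad y=\frac{-b-\sqrt D}{2a}.$$
For two such forms, define the integer $k=k(q,q')$ by
$$bb'-2ac'-2a'c=D-2k.$$
It is invariant under $\Gamma$. Direct computation gives
$$\frac kD=\frac{(x-x')(y-y')}{(x-y)(x'-y')}\tag{2.1}$$
and the resultant formula
$$k(k-D)=(ac'-a'c)^2-(ab'-a'b)(bc'-b'c)=\operatorname{Norm}\big(a\,q'(x,1)\big).\tag{2.2}$$
In particular, $k\neq0$ when $q\ne q'$.

**Example 2.2.** For $D=13$, the points $g_1,\dots,g_6$ correspond to
$$(1,3,-1),\ (3,1,-1),\ (3,-1,-1),\ (1,1,-3),\ (1,-1,-3),\ (1,-3,-1).$$
Their types are low, high, high, low, low, high, so $r=4$. The permutation is the cycle $\nu=(1\,2\,3\,6\,5\,4)$. Its inverse takes the values $4,1,2,5,6,3$ and has degree $2$.

## 3. The degree as a bound for volume

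### 3.1. Pinwheels

A *rectangle* in $\mathcal A$ is a product $I\times J$ of two disjoint closed arcs. It is *empty* if its interior misses $X$. A *frame* is a choice of direction on each of $I$ and $J$. In this section, inequalities between coordinates, and words such as left and top, refer to the frame in use.

A *pinwheel* is a framed empty rectangle with points $W,S,N,E\in X$ in the interiors of its left, bottom, top and right sides, such that
$$x(W)<x(S)<x(N)<x(E),\qquad y(S)<y(E)<y(W)<y(N).$$
We call these four points its *vertices*.

**Lemma 3.1.** *There are at least $r-2$ pinwheels that are inequivalent under $\Gamma$.*

*Proof.* Every $g\in X$ is crossed by some translate $hg$ with $h\in\Gamma$. Otherwise $g$ would project to a simple closed geodesic on the thrice-punctured sphere that covers the modular surface. The translates $hg$ and $h^{-1}g$ cross $g$ in opposite directions, and the stabilizer of $g$ moves them arbitrarily close to either end of $g$.

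Suppose now that $I\times J$ is empty and that the ends of $J$ are $y$-coordinates of points of $X$. Move one end of $I$ outward, toward an end of $J$. By the preceding paragraph and discreteness, before $I$ reaches $J$ there is a first moment when the interior of the moving side meets $X$. The same holds with $x$ and $y$ exchanged.

Take a run other than the first and the last. Let $N$ be its point with $y$ nearest to $-1$. Let $E$ and $S_0$ be the two points adjacent to the run, where $y(E)$ is nearer to $-1$ than $y(S_0)$. In a suitable frame,
$$x(S_0)<x(N)<x(E),\qquad y(S_0)<y(E)<y(N),$$
and the rectangle spanned by these three points is empty.

Push the left side of $[x(S_0),x(E)]\times[y(E),y(N)]$ until it meets a point $W\in X$. Then push the bottom until it meets a point $S\in X$. This happens at the latest at $S_0$, so the emptiness just noted gives $x(S)\le x(S_0)$. The result is a pinwheel.

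The vertices $N$ and $E$ have different types, and different runs give different points $N$. By Lemma 2.1(ii), these pinwheels are inequivalent. $\square$

### 3.2. Passing to a closed manifold

Following Ghys [Gh], deform $\Gamma$ so that the cusp of the modular surface opens into a funnel. This changes neither the topological type of $Y\setminus\Lambda$ nor the cyclic order of the endpoints of the geodesics in $X$. Double the convex core along its boundary. We obtain a cocompact Fuchsian group $G\supset\Gamma$ and a closed manifold $Z=G\backslash\mathrm{PSL}_2(\mathbb R)$ containing $\Lambda$.

A torus cuts $Z\setminus\Lambda$ into a copy of $Y\setminus\Lambda$ and a Seifert fibered space. Simplicial volume is subadditive under gluing along tori, vanishes on Seifert fibered spaces, and equals volume divided by $v_3$ on hyperbolic manifolds [Th, Chapter 6]. Hence
$$v_3\,\|Z\setminus\Lambda\|\le\operatorname{vol}(\Lambda).\tag{3.1}$$

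For the rest of this section, enlarge $X$ to its $G$-orbit. Each new geodesic has both ends in a single gap of the limit set of $\Gamma$. A gap cannot meet both arcs of a pinwheel from Lemma 3.1, so these pinwheels remain empty. They also remain inequivalent, because an element of $G$ taking one old geodesic to another preserves the convex hull of the limit set and so lies in $\Gamma$.

We use the Agol–Guéritaud construction of veering triangulations (see [LMT, §4] and [Ts, §3]). It applies once enough closed orbits have been added to eliminate perfect fits, which is possible for every transitive Anosov flow [Ts, Proposition 2.7]. For the geodesic flow on $Z$, these results say the following.

**Theorem 3.2.** *There is a finite union of closed orbits $\Lambda'\supset\Lambda$, with set of lifts $X'\subset\mathcal A$, that has two properties.*

(i) *If the interior of a rectangle misses $X'$, any side can be pushed outward until its interior first meets $X'$.*

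(ii) *Call such a rectangle maximal if each side has a point of $X'$ in its interior. Then $Z\setminus\Lambda'$ has a finite ideal triangulation with one tetrahedron for each $G$-orbit of maximal rectangles. The correspondence is equivariant in universal covers, and the ideal vertices of a tetrahedron correspond to the four points on the sides of its rectangle.*

We call these four points the vertices of the maximal rectangle.

Take the universal cover of $\mathcal A\setminus X$ and complete it to a branched cover $\mathcal P\to\mathcal A$ by adding points over $X$, called *cusps*. Without its cusps, $\mathcal P$ is the orbit space of the flow on the universal cover of $Z\setminus\Lambda$. Thus $\Pi=\pi_1(Z\setminus\Lambda)$ acts on $\mathcal P$. Empty rectangles lift to $\mathcal P$, and their $G$-orbits correspond to the $\Pi$-orbits of their lifts. From now on, all rectangles are lifted.

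A *line* is a lift of a vertical leaf $x=\text{const}$, or of a horizontal leaf $y=\text{const}$, that misses $X'$. We use three elementary facts.

- A line separates $\mathcal P$ into two connected sides. Distinct lines of the same kind are disjoint, and lines of different kinds meet at most once.
- If two vertical lines both cross two horizontal lines, no cusp lies between both pairs. Indeed, that region is bounded by a Jordan curve in the simply connected surface of non-cusp points.
- Two rectangles with a common interior point overlap like Euclidean rectangles, with coordinates read along two lines through their intersection. Two of their vertices that share a coordinate are equal.

### 3.3. The coloring of a pinwheel

To a pinwheel $R$ we attach three lines:

- a vertical line $\alpha$ passing just to the left of the point $(x(W),y(E))$ of $R$;
- a vertical line $\beta$ crossing $R$ just to the right of $N$;
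- a horizontal line $\gamma$ crossing $R$ just below $E$.

The line $\gamma$ crosses both $\alpha$ and $\beta$. As a line tends to its limiting position, its sides vary monotonically, so each point of $\mathcal P$ eventually stays on one side. Statements about finitely many points always refer to lines sufficiently near their limits. With this convention, color each point of $\mathcal P$ as follows:

| Color | Position |
|---|---|
| 0 | left of $\alpha$ |
| 1 | between $\alpha$ and $\beta$ |
| 2 | right of $\beta$ and above $\gamma$ |
| 3 | right of $\beta$ and below $\gamma$ |

Four points are *rainbow* for $R$ if their colors are distinct.

**Lemma 3.3.** *For each pinwheel $R$, exactly one maximal rectangle has rainbow vertices.*

*Proof.* Consider the points of $R$ that lie over $X'$ and have $x(W)\le x\le x(N)$. Let $p^+$ be the lowest one above height $y(E)$, and $p^-$ the highest one below that height. They exist because of $W$ and $S$.

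Start with $[x(W),x(N)]\times[y(p^-),y(p^+)]$ and push its right side. When it meets a point over $X'$ of color 2, lower the top to that point and continue. When it meets one of color 3, raise the bottom to that point and continue. Stop, without shrinking, at the first point whose color differs from that of the first point met.

The process ends. Only finitely many points are met inside $R$. If it has not stopped on meeting $E$, the top is lowered to $y(E)$, and the next point has color 3. Finally, push the left side until it meets a point over $X'$. That point has color 0, and exactly one of $p^\pm$ remains as a vertex, with color 1. So the resulting maximal rectangle is rainbow.

Conversely, let $Q$ be a rainbow maximal rectangle. The lines $\alpha,\beta,\gamma$ all cross $Q$, so we may give it the coordinates of $R$. Its heights form an interval $[y_0,y_1]$ with
$$y(p^-)\le y_0<y(E)\le y_1\le y(p^+).$$
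Its left vertex has color 0 and its right vertex has color 2 or 3.

Suppose that its bottom vertex has color 1. That vertex must be $p^-$. The top vertex then has color 2 and the right vertex has color 3. In the process above, each point met before the right side of $Q$ is reached has height at least $y_1$, and hence color 2. The top vertex of $Q$ is among these points. After it is met, the moving side has the heights of $Q$, and the process stops at the right vertex of $Q$. Thus the process produces $Q$.

If instead the top vertex has color 1, it is $p^+$. The same argument applies with top and bottom, and colors 2 and 3, exchanged. $\square$

**Lemma 3.4.** *Any four points of $\mathcal P$ are rainbow for at most $24$ pinwheels.*

*Proof.* The line $\beta$ splits a rainbow quadruple into two pairs. Disjoint lines cannot split four points into pairs in two different ways, so at most eight assignments of colors occur. It suffices to show that at most three pinwheels give prescribed points $z_0,z_1,z_2,z_3$ the colors $0,1,2,3$.

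Use subscripts for the data of such pinwheels $R_i$. All the lines $\alpha_i,\beta_i$ separate $z_0$ from $z_2$, so they are linearly ordered starting from $z_0$. Because of $z_1$, every $\alpha_i$ precedes every $\beta_j$.

*Claim. If $R_1\ne R_2$, and $\alpha_1\le\alpha_2$ for positions arbitrarily near the limits, then $N_1\in\{W_2,E_2\}$.*

The line $\gamma_i$ meets $\alpha_i$. Since it separates $z_2$ from $z_3$, it also meets the right side of each $\beta_j$. Hence $\gamma_1$ and $\gamma_2$ both cross $\alpha_2$, $\beta_1$ and $\beta_2$. Their upper sides are nested, as both contain $z_2$ and omit $z_3$. It follows that a cusp between $\alpha_2$ and either $\beta_j$ is above both $\gamma_1,\gamma_2$ or below both.

Applying this to $W_2$ and $S_2$ shows that $\gamma_1$ crosses $R_2$ below $W_2$. As $\alpha_i$ tends to its limit, the point $\alpha_i\cap\gamma_1$ therefore tends to the left end of $R_i\cap\gamma_1$, for $i=1,2$. So the earlier of $\beta_1,\beta_2$ meets $\gamma_1$ at an interior point of both rectangles.

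We may thus use common coordinates, and the two frames agree by the orderings above. Write $w_i,n_i,e_i$ for the $x$-coordinates of $W_i,N_i,E_i$. We have $w_1\le w_2\le n_1$. Moreover, each vertex $U$ of $R_1$ or $R_2$ with $w_2\le x(U)\le\max(n_1,n_2)$ satisfies
$$y(U)\ge y(E_1)\iff y(U)\ge y(E_2).\tag{3.2}$$

Suppose that $w_1=w_2$, so $W_1=W_2$. By (3.2), $y(S_2)<y(E_1)<y(N_2)$. Since $R_2$ is empty, $e_1\ge e_2$. In the same way $e_2\ge e_1$. Emptiness then forces equal tops and bottoms, so $R_1=R_2$, a contradiction.

If $w_2=n_1$, then $N_1=W_2$. There remains the case $w_1<w_2<n_1$, in which we apply (3.2) three times.

1. For $U=W_2$ it gives $y(W_2)\ge y(E_1)$. Since $R_1$ is empty, $y(W_2)\ge y(N_1)$.
2. For $U=N_1$ it gives $y(N_1)\ge y(E_2)$. Thus $y(S_2)<y(N_1)<y(N_2)$. Since $R_2$ is empty, $e_2\le n_1$.
3. For $U=E_2$ it now gives $y(E_2)\ge y(E_1)$. Since $R_1$ is empty, $y(E_2)\ge y(N_1)$.

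So $y(E_2)=y(N_1)$ and $N_1=E_2$. This proves the claim.

Given four such pinwheels, number them so that $\alpha_1\le\alpha_2\le\alpha_3\le\alpha_4$ for positions arbitrarily near the limits. Then $N_1,N_2,N_3\in\{W_4,E_4\}$, so $N_i=N_j$ for some $i<j$. This contradicts $N_i\in\{W_j,E_j\}$. $\square$

### 3.4. The cocycle

*Proof of Theorem 1.3.* For a pinwheel $R$, define $c_R:\mathcal P^4\to\{0,\pm1\}$ as follows. It vanishes on quadruples that are not rainbow. On a rainbow quadruple it is $\epsilon_R$ times the sign of the permutation of colors. We choose $\epsilon_R=\pm1$ so that $c_R=1$ on the positively oriented tetrahedron given by Lemma 3.3.

The function $c_R$ is pulled back from an alternating $3$-cochain on a set of four elements, so it is a cocycle. By Lemma 3.4,
$$c=\sum_R c_R$$
is a $\Pi$-invariant cocycle with $|c|\le24$.

Let $M$ be the compact exterior of $\Lambda$ in $Z$. Triangulate $M$ by subdividing the truncated tetrahedra of Theorem 3.2 and thin tubes around $\Lambda'\setminus\Lambda$. Choose an equivariant map $\pi:\widetilde M\to\mathcal P$, not necessarily continuous, as follows. It sends each boundary component to its cusp and each lifted tube to its core orbit. It sends every other vertex of the subdivision to an ideal vertex of the smallest truncated simplex containing it.

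Evaluating $c$ on the $\pi$-images of the vertices of singular simplices defines a cocycle on $(M,\partial M)$ of norm at most $24$. The simplices in the tubes contribute zero. Each truncated tetrahedron maps with degree one to the simplex on its four ideal vertices. So the value of this cocycle on the fundamental class is $\sum_Q c(Q)$, summed over the $\Pi$-orbits of maximal rectangles $Q$.

The group $\Pi$ acts freely on maximal rectangles, because an element of $G$ preserving each of two disjoint arcs is trivial. By Lemma 3.3, the sum therefore equals the number of $\Pi$-orbits of pinwheels. Lemma 3.1 gives
$$r-2\le24\,\|Z\setminus\Lambda\|.$$
The theorem follows from (3.1) and Lemma 2.1(i). $\square$

## 4. The distribution of pairs of forms

We return to the original group $\Gamma$ and assume that $D$ is large. For $0<|k|\le D/4$, let $\Phi(k)$ be the number of $\Gamma$-classes of ordered pairs of forms of discriminant $D$ with invariant $k$. Put
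$$m(k)=k(k-D),\qquad \lambda(n)=\sum_{d\mid n}\chi(d),\qquad H=\exp\sum_{p\le D}\frac{\chi(p)}p.$$

### 4.1. The numbers $\Phi(k)$

The following count uses the local method of [ELMV, Appendix A].

**Lemma 4.1.** *We have $\Phi(k)=0$ unless $m(k)$ is a norm from $\mathbb Q(\sqrt D)$. In all cases,*
$$\Phi(k)\le2\,\lambda(|m(k)|)\prod_{p\mid\gcd(k,D)}2.$$

*Proof.* The first assertion follows from (2.2). For the second, fix a pair $(q,q')$ with invariant $k$, and set
$$M_q=\begin{pmatrix}-b&-2c\\2a&b\end{pmatrix},\qquad\omega_q=\frac{D+M_q}2.$$
The form $q$ is integral exactly when $\omega_q$ is, and $\mathbb Z[\omega_q]$ is the maximal order of $\mathbb Q(\sqrt D)$.

Acting by conjugation, $\mathrm{PGL}_2(\mathbb Q)$ is the special orthogonal group of the discriminant. The Gram determinant $4k(D-k)$ of the pair is nonzero. By Witt's theorem, every pair with invariant $k$ is rationally conjugate to $(q,q')$. Since $\Gamma$ has index two in $\mathrm{PGL}_2(\mathbb Z)$, the number $\Phi(k)$ is at most twice the number of homothety classes of lattices in $\mathbb Q^2$ stable under $\omega_q$ and $\omega_{q'}$. The latter number is a product of local counts.

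In the tree of $\mathrm{PGL}_2(\mathbb Q_p)$, the classes stable under $\omega_q$ form a vertex, an edge or a line, according as $\chi(p)=-1,0,1$. The same holds for $\omega_{q'}$. Suppose that the intersection of these sets contains two vertices at distance $j$. In a suitable basis they are $\mathbb Z_p^2$ and $\mathbb Z_p\oplus p^j\mathbb Z_p$. In that basis both forms are integral and $p^j$ divides $a$ and $a'$, so $p^j\mid m(k)$ by (2.2).

The local count is therefore at most $v_p(m(k))+1$ at a split prime. At a ramified prime it is at most $2$, and at most $1$ if $p\nmid k$. At an inert prime it is at most $1$, and $v_p(m(k))$ is even because $m(k)$ is a norm. Multiplying these bounds proves the lemma. $\square$

### 4.2. The average of $\Phi$

The next proof follows the sieve method of Erdős [E] and Shiu [S]. Bourgain, Rudnick and Sarnak [BRS] used estimates of this kind for close pairs of lattice points on spheres.

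**Theorem 4.2.** *For $D^{1/4}\le K\le D/4$,*
$$\sum_{0<|k|\le K}\Phi(k)\ll KH^2.$$

*Proof.* We first separate the small ramified primes. Let $Q$ be the product of $p^2$ over the odd primes $p\mid D$ with $p\le\sqrt{\log D}$. Then $Q=D^{o(1)}$. For such a prime, let $\psi_p(k)$ be the Legendre symbol of $m(k)/p^2$ modulo $p$ if $p\mid k$, and $0$ otherwise. This function has period $p^2$ and mean
$$\frac1{p^2}\sum_{j\bmod p}\Big(\frac{j(j-D/p)}p\Big)=-\frac1{p^2}.$$
So $\Psi=\prod_{p\mid Q}(1+\psi_p)$ is nonnegative, has period $Q$, and has mean at most $1$.

Let $n(k)$ be the largest divisor of $|m(k)|$ coprime to $D$, multiplied by the primes $p>\sqrt{\log D}$ that divide $\gcd(k,D)$. Let $f$ be multiplicative, with $f(p^v)=\lambda(p^v)$ for $p\nmid D$ and $f(p^v)=2$ for $p\mid D$. At an odd ramified prime, a norm that is a unit is a quadratic residue. Lemma 4.1 therefore gives
$$\Phi(k)\le4\,\Psi(k)f(n(k)).\tag{4.1}$$

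The condition $d\mid n(k)$ places $k$ in $\rho(d)$ classes modulo $d$, where $\rho$ is multiplicative. We have $\rho(p^v)=2$ for $p\nmid D$, and $\rho(p)=1$ for $p\mid D$ with $p>\sqrt{\log D}$. At all other prime powers $\rho$ vanishes. Put $V=D^{1/20}$ and
$$B=\frac KQ\exp\sum_{p\le V}\frac{\rho(p)(f(p)-1)}p.$$
The sum of $1/p$ over the primes $p\mid D$ with $p>\sqrt{\log D}$ is bounded, as one sees by splitting it at $\log D$. Hence $B\ll KH^2/Q$. By (4.1), it suffices to prove that
$$\sum_k f(n(k))\ll B,\tag{4.2}$$
where $k$ runs over one class modulo $Q$ with $0<|k|\le K$.

Note that $K/Q\ge V^4$, $n(k)\le V^{40}$ and $B\gg K/(Q\log^2D)$. Let $d,z\le V$. Consider those $k$ for which $d\mid n(k)$ and every prime factor of $n(k)$ below $z$ divides $d$. By the standard upper bound sieve, with at most two classes removed for each prime, their number is
$$\ll\frac KQ\,\frac{\rho(d)h(d)}d\exp\Big(-\sum_{p<z}\frac{\rho(p)}p\Big),\qquad h(d)=\prod_{p\mid d}e^{2/p}.\tag{4.3}$$

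Fix $\theta=e^{-401}$. Discard those $k$ for which $n(k)$ has a divisor $p^v>V^\theta$ with $v\ge2$ and $p\le V^{1/2}$. For the least such $v$ we have $p^v\le V$, so there are $O(KQ^{-1}V^{-\theta/2})$ of them. Since $f(n)\ll_\varepsilon n^\varepsilon$, they contribute $O(B)$.

For the remaining $k$, factor $n(k)$ into powers of increasing primes. Let $d$ be the longest initial product that is at most $V$, and let $p_*$ be the next prime, if there is one.

If there is none, or if $p_*>V^{1/2}$, then $f(n(k))\le2^{80}f(d)$. Apply (4.3) with $z=V^{1/2}$, together with the Euler product bound
$$\sum_{d\le V}\frac{f(d)\rho(d)h(d)}d\ll\exp\sum_{p\le V}\frac{f(p)\rho(p)}p.$$
These $k$ contribute $O(B)$.

Otherwise $V^{1/(u+1)}<p_*\le V^{1/u}$ for some integer $u\ge2$. The power of $p_*$ in $n(k)$ is at most $V^{1/2}$, so $d>V^{1/2}$. Also $f(n(k))\le2^{40(u+1)}f(d)$. We must have $V^{1/u}\ge e^{400}$, since otherwise $d$ would be a product of fewer than $e^{400}$ prime powers, each at most $V^\theta$.

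Thus $\sigma=100u/\log V$ is at most $1/4$. Summing over the $d>V^{1/2}$ whose prime factors are at most $V^{1/u}$, we obtain
$$\sum_d\frac{f(d)\rho(d)h(d)}d\le e^{-50u}\sum_d\frac{f(d)\rho(d)h(d)}{d^{1-\sigma}}\ll e^{-50u}\exp\sum_{p\le V}\frac{f(p)\rho(p)}p.$$
The last step uses the Euler product and the bound $p^\sigma-1\ll\sigma\log p$ for $p\le V^{1/u}$. By (4.3) with $z=V^{1/(u+1)}$, these $k$ contribute $O(u^22^{40u}e^{-50u}B)$. Summing over $u$ proves (4.2). $\square$

### 4.3. Comparison with the length

**Lemma 4.3.** $H\sqrt D\ll\eta_D\,\ell(\Lambda_D)$.

*Proof.* Put $\sigma_0=1+1/\log D$. The Euler product gives $L(\sigma_0,\chi)\asymp H$. By [MV, Theorem 11.4],
$$\frac{L'}{L}(\sigma,\chi)\le\frac1{\sigma-\beta_D}+O(\log D)\qquad(1\le\sigma\le\sigma_0).$$
Integration gives $L(\sigma_0,\chi)\ll\eta_DL(1,\chi)$. Now use (1.2). $\square$

## 5. An arithmetic view of the degree

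We now show that a small value of $\deg(\nu^{-1})$ forces more close pairs of geodesics than Theorem 4.2 allows.

### 5.1. Chains of arcs

Consider the $n-1$ adjacent pairs $(g_i,g_{i+1})$. They correspond to arcs between consecutive periodic points of the circle map, the states of the Markov chain in [PZ]. Call a pair a *break* if its members have different types. There are $r-1$ breaks.

If a pair is not a break, then $T^{-1}$ acts on both members by the same element of $\Gamma$. Their preimages are again adjacent, since a point between them would map between $g_i$ and $g_{i+1}$. Repeating this step eventually leads to a break. Otherwise the pair would recur, and a nontrivial element of $\Gamma$ would fix both geodesics.

The adjacent pairs are therefore partitioned into $r-1$ *chains*. Each chain consists of a break and some of its successive images under $T$. Pairs in one chain are equivalent under $\Gamma$, and pairs in different chains are inequivalent by Lemma 2.1(ii). The same decomposition is used for the Burrows–Wheeler transform in [KMP].

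Call a geodesic *reduced* if $x>1$ and $-1<y<0$. Let $P$ be the number of reduced points of $X$. For the $j$-th chain, let $s_j$ be the number of its pairs with both members reduced, and let $\kappa_j$ be the common value of the cross-ratio (2.1) on its pairs.

**Lemma 5.1.** *For every modular link,*
$$\sum_j s_j\ge P-r\qquad\text{and}\qquad\sum_{j:\ s_j\ge1}4^{s_j}|\kappa_j|\le4.$$

*Proof.* A reduced point is followed in the list by another reduced point, unless it ends a run. This gives the first inequality.

On the half-line $y<0$, both branches of $T$ have derivative at most $1$. The passage from one reduced pair of a chain to the next starts with the branch $y\mapsto y-1$ and ends with the branch $y\mapsto y/(1-y)$. At some step the latter is applied in the region $y<-1$, where its derivative is at most $1/4$. So the last reduced pair of the chain satisfies $|y-y'|\le4^{1-s_j}$. For this pair, (2.1) gives
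$$|\kappa_j|\le4^{1-s_j}\Big|\frac1x-\frac1{x'}\Big|.$$
For different chains, the open intervals between $1/x$ and $1/x'$ are disjoint subsets of $(0,1)$. Summing gives the second inequality. $\square$

### 5.2. The links $\Lambda_D$

*Proof of Theorem 1.4.* We may assume that $D$ is large. Duke's theorem states that the normalized length measure on $\Lambda_D$ converges to the Haar probability measure on $Y$ (see [Du] and [ELMV]). Apply it to the image of a small ball of unit vectors that are tangent to reduced geodesics. Each geodesic spends a bounded time in this ball, so
$$P\gg\ell(\Lambda_D)=D^{1/2+o(1)}.\tag{5.1}$$
By Lemma 2.1(i), it suffices to show that $r\gg P/(1+\log\eta_D)$. We may assume that $r\le P/8$.

Keep only the chains with $s_j\ge2$. By Lemma 5.1, their values $s_j$ add up to at least $P-2r$, and their invariants $k_j=D\kappa_j$ satisfy
$$1\le|k_j|\le D/4,\qquad\sum_j4^{s_j}|k_j|\le4D.\tag{5.2}$$
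Number these chains in order of increasing $|k_j|$. They represent inequivalent pairs, so Theorem 4.2 gives
$$j\le CH^2\max\{|k_j|,\ D^{1/4}\}$$
for an absolute constant $C$.

Discard the chains with $j\le CH^2D^{1/4}$. We have $H\ll\log D$, and $s_j\ll\log D$ by (5.2). So these chains contribute $O(D^{1/4}\log^3D)=o(P)$ to $\sum s_j$. Renumber the remaining chains $1,\dots,t$, keeping their order. Then
$$t\le r,\qquad\sum_{j=1}^ts_j\ge\frac P2,\qquad j\le CH^2|k_j|.$$
Combining (5.2), Lemma 4.3 and (5.1), we find
$$\sum_{j=1}^tj\,4^{s_j}\ll H^2D\ll\eta_D^2P^2.$$
On the other hand, the inequality between arithmetic and geometric means gives
$$\sum_{j=1}^tj\,4^{s_j}\ge t\,(t!)^{1/t}\,2^{P/t}\ge\frac{t^2}{e}\,2^{P/t}.$$
Thus $2^{P/t}\ll\eta_D^2(P/t)^2$, which implies $P/t\ll1+\log\eta_D$. Since $r\ge t$, the theorem follows. $\square$
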